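# A short proof of the Miller–Tsaban–Zdomskyy product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Tsaban and Zdomskyy proved that the product of a $\operatorname{cov}(\mathcal M)$-concentrated space and a Hurewicz $\mathsf S_1(\Gamma,\mathrm O)$ space satisfies $\mathsf S_1(\Gamma,\mathrm O)$. We prove this from the definitions by applying one elementary tube lemma twice: to the space of all selections, and to the concentrated space. The proof needs no separation axioms, and it removes the bound on the rank in the iterated version of the theorem. We also give short proofs of their other headline product theorems.

## 1. Introduction

"Almost all" means all but finitely many.

- A *$\gamma$-cover* of a space is an infinite family of proper open subsets such that each point lies in almost all of them.
- A space satisfies $\mathsf S_1(\Gamma,\mathrm O)$ if, from every sequence of $\gamma$-covers, one can select one member of each so as to cover the space. It is *Rothberger* if the same holds for arbitrary open covers.
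- A cover is *directed* if any two members are contained in a third. A space is *Hurewicz* if, for all directed open covers $\mathcal V_0,\mathcal V_1,\dots$, there are $V_n\in\mathcal V_n$ such that each point lies in $V_n$ for almost all $n$. This is the usual definition, after closing the covers under finite unions.
- A space $C$ is *$\kappa$-concentrated* on a countable set $D\subseteq C$ if $|C\setminus O|<\kappa$ for every open $O\supseteq D$.
- The cardinal $\operatorname{cov}(\mathcal M)$ is the least number of meager sets covering the Baire space $\omega^\omega$. It is uncountable by Baire's theorem.

Our subject is the first main result of [MTZ], in its full form.

**Theorem A** ([MTZ, Theorem 3.5]). *Let $C$ be $\operatorname{cov}(\mathcal M)$-concentrated, and let $Y$ be a Hurewicz space satisfying $\mathsf S_1(\Gamma,\mathrm O)$. Then $C\times Y$ satisfies $\mathsf S_1(\Gamma,\mathrm O)$.*

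### Previous work

The Rothberger analogue is due to Babinkostova and Scheepers [BS] for $\aleph_1$-concentrated metric spaces, and to Tsaban and Zdomskyy [TZ] for $\operatorname{cov}(\mathcal M)$-concentrated spaces. Related product theorems appear in [ST1, ST2, PSZ]. The only proof of Theorem A that I know is the one in [MTZ], for Tychonoff spaces. It follows [TZ] and has two parts.

1. **First factors of size less than $\operatorname{cov}(\mathcal M)$.** The Kočinac–Scheepers groupability theorem [KS] converts the hypothesis on $Y$ into an auxiliary selection principle. The resulting groupings are synchronized using the interval-partition characterization of $\mathfrak d$. The selections are then coded blockwise as partial functions, and a guessing lemma is applied.
2. **The projection method.** One compactifies $C$ and projects the uncovered part of the product. Three preservation properties show that the projection is Hurewicz, and an extension of the separation theorem [JMSS, Theorem 5.7] is applied to it.

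For subsets of the Cantor space, the second part can be replaced by a tube lemma that Repovš and Zdomskyy record as folklore [RZ, Lemma 2.3]. That replacement leaves the first part unchanged.

### What is new

The new observation is that **the first part follows from the same tube lemma**. The property $\mathsf S_1(\Gamma,\mathrm O)$ makes the successful selections dense in $\omega^\omega$, and the tube lemma upgrades "dense" to "comeager". This removes groupability, the auxiliary principle, the cardinal $\mathfrak d$ and the block coding. We prove the tube lemma directly for arbitrary spaces, which also removes the compactification and the separation theorem.

Section 2 is the complete proof of Theorem A. The later sections are supplements.

- Section 3 proves the iterated theorem for all ordinal ranks. In [MTZ, Theorem 3.6] it is stated for ranks below $\operatorname{add}(\mathcal N)$.
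- Section 4 replaces three separate proofs about scale sets by one.
- Section 5 proves the remaining two product theorems announced in the abstract of [MTZ], by arguments closer to the known ones.

We do not revisit the Luzin–Sierpiński counterexample of [MTZ], which concerns Borel covers.

## 2. Proof of Theorem A

For a compact set $K\subseteq X$ and an open set $U\subseteq X\times Y$, put
$$\mathcal V(K,U)=\{V\subseteq Y\text{ open}: W\times V\subseteq U\text{ for some open }W\supseteq K\}.$$
This family is closed under finite unions: intersect the corresponding sets $W$. By compactness, its union is $\{y:K\times\{y\}\subseteq U\}$. In this section $K$ is always finite.

**Lemma 1 (tube lemma).** *Let $Y$ be Hurewicz, let $D\subseteq X$ be countable, and let $U\subseteq X\times Y$ be an open set containing $D\times Y$. Then $G\times Y\subseteq U$ for some $G_\delta$ set $G\supseteq D$.*

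*Proof.* Write $D$ as an increasing union of finite sets $D_n$. Each $\mathcal V(D_n,U)$ is a directed open cover of $Y$. So there are open rectangles $W_n\times V_n\subseteq U$ such that $D_n\subseteq W_n$ and each $y\in Y$ lies in $V_n$ for almost all $n$. Put
$$G=\bigcap_k\bigcup_{n\ge k}W_n\supseteq D.$$
If $(x,y)\in G\times Y$, then $x\in W_n$ for infinitely many $n$ and $y\in V_n$ for almost all $n$. Hence $(x,y)\in U$. ∎

**Lemma 2 (a generic selection covers).** *Let $Y$ be a Hurewicz space satisfying $\mathsf S_1(\Gamma,\mathrm O)$. Let $U^n_m\subseteq Y$ be open sets such that, for each $n$, each point lies in $U^n_m$ for almost all $m$. Then*
$$S=\Big\{f\in\omega^\omega: Y=\bigcup_nU^n_{f(n)}\Big\}$$
*is comeager.*

*Proof.* For every $k$, we can cover $Y$ by selecting from the rows $n\ge k$ only. This is trivial if one of their entries is $Y$. Otherwise each of these rows is a $\gamma$-cover, since a proper subset occurs only finitely often in a row, and $\mathsf S_1(\Gamma,\mathrm O)$ applies. The first $k$ values of $f$ are therefore free, so $S$ is dense.

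Take a countable dense set $Q\subseteq S$. The set
$$U=\{(f,y): y\in U^n_{f(n)}\text{ for some }n\}$$
is open in $\omega^\omega\times Y$ and contains $Q\times Y$. Lemma 1 gives a $G_\delta$ set $G\supseteq Q$ with $G\times Y\subseteq U$. Thus $S$ contains the dense $G_\delta$ set $G$. ∎

*Proof of Theorem A.* We first note:

> $(*)$ If $Z\subseteq C$ and $|Z|<\operatorname{cov}(\mathcal M)$, then every sequence of $\gamma$-covers of $C\times Y$ has a selection covering $Z\times Y$.

Indeed, take distinct members $U^n_0,U^n_1,\dots$ of the $n$th cover. For each $x\in Z$, Lemma 2 applied to their sections at $x$ shows that comeagerly many selections cover $\{x\}\times Y$. Fewer than $\operatorname{cov}(\mathcal M)$ comeager sets have a common point.

Now let $C$ be $\operatorname{cov}(\mathcal M)$-concentrated on $D$. Split the given sequence of $\gamma$-covers into infinite subsequences $\sigma_0,\sigma_1,\dots$. By $(*)$, some selection from $\sigma_0$ covers $D\times Y$. By Lemma 1, it covers $\big(\bigcap_{k\ge1}O_k\big)\times Y$ for some open sets $O_k\supseteq D$. For each $k\ge1$ we have $|C\setminus O_k|<\operatorname{cov}(\mathcal M)$, so by $(*)$ some selection from $\sigma_k$ covers $(C\setminus O_k)\times Y$. Together these selections cover $C\times Y$. ∎

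**Remark 3.** The property $\mathsf S_1(\Gamma,\mathrm O)$ was used only to show that $S$ is dense. If $Y$ is Hurewicz and Rothberger, the same proof works with countable open covers in place of $\gamma$-covers, and gives the analogue from [TZ]. For earlier work on when a union of meager sections is meager, see Pawlikowski and Recław [PR].

## 3. Iterated concentration

We recall the hierarchy of [TZ, MTZ]. The class $\mathscr C_0(\kappa)$ consists of the spaces of size less than $\kappa$. A space $A$ belongs to $\mathscr C_{\alpha+1}(\kappa)$ if either

- (a) there is a countable $D\subseteq A$ with $A\setminus O\in\mathscr C_\alpha(\kappa)$ for all open $O\supseteq D$; or
- (b) $A$ is a union of fewer than $\operatorname{cf}\kappa$ members of $\mathscr C_\alpha(\kappa)$.

Take unions at limit stages. Let $\mathscr C(\kappa)$ be the union over all ordinals. The *rank* of a member is the first stage at which it appears.

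**Theorem A′.** *Theorem A and Remark 3 hold for every $C\in\mathscr C(\operatorname{cov}(\mathcal M))$.*

*Proof.* Let $\kappa=\operatorname{cov}(\mathcal M)$, which has uncountable cofinality [Mi]. Split the covers into $\sigma_0,\sigma_1,\dots$ as before. Starting with $\mathcal A_0=\{C\}$, we build families $\mathcal A_k\subseteq\mathscr C(\kappa)$, each consisting of fewer than $\operatorname{cf}\kappa$ subspaces of $C$.

Given $\mathcal A_k$, fix a witness of type (a) or (b) for the rank of each member of positive rank. Let $Z$ be the union of the members of rank $0$ and the sets $D$ of the members of type (a). Then $|Z|<\kappa$. By $(*)$, whose proof did not use concentration, some selection from $\sigma_k$ has union $U_k\supseteq Z\times Y$.

Form $\mathcal A_{k+1}$ as follows.

- Discard the members of rank $0$.
- For $A$ of type (a), Lemma 1 gives open sets $O_j\supseteq D$ with $\big(\bigcap_jO_j\big)\times Y\subseteq U_k$. Replace $A$ by the sets $A\setminus O_j$.
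- Replace each member of type (b) by its pieces.

If some $\{x\}\times Y$ were contained in no $U_k$, then $x$ would lie in sets $A_k\in\mathcal A_k$ of strictly decreasing rank. This is impossible. ∎

## 4. Scale sets

From now on spaces are Tychonoff, as in [MTZ]. For cardinal characteristics, see [B2].

Let $P$ be one of the following three properties. A space has $P$ if, from any directed open covers $\mathcal V_n$, one can choose $V_n\in\mathcal V_n$ satisfying the corresponding condition.

- *Hurewicz:* each point lies in $V_n$ for almost all $n$.
- *Scheepers:* each finite set is contained in $V_n$ for infinitely many $n$.
- *Menger:* each point lies in $V_n$ for infinitely many $n$.

A *system* is an array of open sets $U^n_m$, increasing in $m$. It *covers* $E$ if every row covers $E$. A function $f$ *works* for $E$ if the sets $U^n_{f(n)}$ satisfy the condition for $P$ on $E$. We use three facts.

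1. If $f$ works for $E$ and $f\le^*g$, then $g$ works for $E$.
2. If $f$ works for every finite subset of $E$, then it works for $E$.
3. If $K$ is compact, $Y$ has $P$, and the system covers $K\times Y$, then some $f$ works for $K\times Y$.

The first two are immediate. For the third, apply $P$ to the increasing open covers formed by the sets $\{y:K\times\{y\}\subseteq U^n_m\}$.

A space is *countably $P$* if every system covering it has a working function. Thus $P$ means Lindelöf and countably $P$.

Theorems B and C below give the full property whenever the product is Lindelöf. This holds, for example, when the first factor is second countable and the second is hereditarily Lindelöf. The proviso is explicit in [MTZ, Theorems 6.5 and 6.7] and implicit in the proofs of their Theorems 4.7, 4.10 and 6.2. It cannot be omitted from Theorem C(i), which allows a discrete first factor of size $\aleph_1$.

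Identify $\mathcal P(\omega)$ with the Cantor space, and let $\mathrm{Fin}$ be the set of finite subsets of $\omega$. Enumerate $x\subseteq\omega$ increasingly as $x(0),x(1),\dots$, with $x(n)=\infty$ if $|x|\le n$. A *$\mathfrak b$-scale set* is a space
$$X=\{b_\alpha:\alpha<\mathfrak b\}\cup\mathrm{Fin},$$
where the infinite sets $b_\alpha$ form a $\le^*$-increasing unbounded sequence. It is a *scale set* if this sequence is dominating.

**Theorem B** ([MTZ, Theorems 6.2, 6.5, 6.7]). *Let $X$ be a $\mathfrak b$-scale set and let $Y$ have $P$. If $P$ is Hurewicz, or $X$ is a scale set, then $X\times Y$ is countably $P$.*

The earlier Hurewicz and Scheepers proofs use the Productive Two Worlds Lemma ([MTZ, Lemma 6.3], generalized in [ST1]), and the Scheepers proof needs a further iteration. We need neither. Covering a factor by few compact sets is also the strategy in [Z2].

*Proof.* Take a system covering $X\times Y$, with its sets extended to be open in $\mathcal P(\omega)\times Y$. Put
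$$U_n=\bigcap_{k\le n}\bigcup_mU^k_m,\qquad K_n=\{x:|x|\le n\}.$$
Each $K_n$ is a compact subset of $X$. Apply $P$ to the covers $\mathcal V(K_n,U_n)$, obtaining open rectangles $W_n\times V_n\subseteq U_n$ with $K_n\subseteq W_n$. As $m$ grows, the compact sets $\{x:x(n)\ge m\}$ decrease to $K_n$. So there is $g(n)$ with $\{x:x(n)\ge g(n)\}\subseteq W_n$.

Choose $\alpha$ such that $I=\{n:g(n)\le b_\alpha(n)\}$ is infinite, and cofinite if $X$ is a scale set. Under either hypothesis, each $y\in Y$ lies in $V_n$ for infinitely many $n\in I$. The compact sets
$$T_j=\{x:x(n)\ge g(n)\text{ for all }n\in I\text{ with }n\ge j\}$$
increase with $j$, and their union contains $\mathrm{Fin}$ and all $b_\beta$ with $\beta\ge\alpha$. Each point of $T_j\times Y$ lies in $U_n$ for infinitely many $n$, so the system covers $T_j\times Y$.

Consider the compact sets $K=T_j\cup F$, where $F\subseteq\{b_\beta:\beta<\alpha\}$ is finite. By fact 3, some $f_K$ works for $K\times Y$. There are fewer than $\mathfrak b$ such sets $K$, so one function $f$ eventually dominates all $f_K$. Every finite subset of $X$ lies in some $K$, so $f$ works for $X\times Y$. ∎

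The space $X$ is $\mathfrak b$-concentrated on $\mathrm{Fin}$, because compact families of infinite sets are bounded. Hence, when $\mathfrak b\le\operatorname{cov}(\mathcal M)$, Theorems A and B and Remark 3 give [MTZ, Corollary 6.9]: among hereditarily Lindelöf spaces, multiplication by $X$ preserves "Hurewicz and Rothberger" (the Gerlits–Nagy property) and "Hurewicz and $\mathsf S_1(\Gamma,\mathrm O)$".

## 5. The remaining product theorems

### Semifilter trichotomy

We use the following published consequences of $\mathfrak u<\mathfrak g$. All ultrafilters are nonprincipal.

- Menger spaces are Scheepers, and Rothberger spaces are Hurewicz [Z1]. These results are also used in [MTZ].
- Any two ultrafilters have the same image under some finite-to-one map. Moreover, fewer than $\mathfrak d$ functions are bounded modulo any ultrafilter [B1, B2].
- We have $\mathfrak b=\mathfrak u<\mathfrak g=\mathfrak d$ [B2]. Hence $\mathfrak d$ and $\operatorname{cov}(\mathcal M)=\operatorname{add}(\mathcal M)$ are regular, and the classes below are those of [MTZ, Definitions 4.6 and 4.9].

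**Theorem C** ([MTZ, Theorems 4.7, 4.10]). *Assume $\mathfrak u<\mathfrak g$.*

*(i) If $C\in\mathscr C(\mathfrak d)$ and $Y$ is Menger, then $C\times Y$ is countably Menger.*

*(ii) If $C\in\mathscr C(\operatorname{cov}(\mathcal M))$ and $Y$ is Rothberger, then $C\times Y$ is Rothberger for countable covers.*

*Proof.* Part (ii) follows from Theorem A′, since $Y$ is Hurewicz.

For (i), fix an ultrafilter $p$ with a base $\mathcal B$ of size less than $\mathfrak d$. Say that $f$ *$p$-works* for $E$ if $\{n:z\in U^n_{f(n)}\}\in p$ for all $z\in E$.

First, every system covering $Y$ has a $p$-working function. This is the argument of [KSZ, Proposition 5.1]. By taking intersections, assume $U^{n+1}_m\subseteq U^n_m$. As $Y$ is Scheepers, there is $g$ such that all the sets $A_y=\{n:y\in U^n_{g(n)}\}$ belong to one ultrafilter $q$. Take a finite-to-one $h$ with $h(p)=h(q)$. For $B\in\mathcal B$, let $f_B(n)$ be the maximum of $g$ on some fiber of $h$ that meets $B$ and lies above $n$. For each $y$ there is $B$ with $h[B]\subseteq h[A_y]$, and then $y\in U^n_{f_B(n)}$ for all $n$. So any bound for the functions $f_B$ modulo $p$ is as required.

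We now prove the same statement for $C\times Y$, by induction on the rank of $C$. For rank $0$ and type (b), bound fewer than $\mathfrak d$ functions modulo $p$.

For type (a), write $D$ as an increasing union of finite sets $D_n$. Since $Y$ is Lindelöf, each directed cover $\bigcup_m\mathcal V(D_n,U^n_m)$ contains an increasing sequence covering $Y$. We therefore obtain open rectangles $W_n\times V_n\subseteq U^n_{f(n)}$ such that $D_n\subseteq W_n$ and $\{n:y\in V_n\}\in p$ for all $y$.

For $B\in\mathcal B$, the open set $O_B=\bigcup_{n\in B}W_n$ contains $D$. If $x$ lies in every $O_B$, then $\{n:x\in W_n\}$ meets every member of $p$, and so belongs to $p$. Thus $f$ $p$-works for $\big(\bigcap_BO_B\big)\times Y$. By induction, each $(C\setminus O_B)\times Y$ has a $p$-working function. Bound all these functions, together with $f$, modulo $p$. ∎

### Productively Lindelöf spaces

The next result is [MTZ, Theorem 8.2], without its hypothesis of countable type. Szewczak and Tsaban [ST2] already removed that hypothesis in the Hurewicz and Menger cases. The Claim below is a Michael-line argument, as in [AAJT].

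**Theorem D.** *Assume $\mathfrak d=\aleph_1$. If the product of $X$ with every Lindelöf space is Lindelöf, and $Y$ has $P$, then $X\times Y$ has $P$.*

*Proof.* Since $X\times Y$ is Lindelöf, the $n$th given cover is refined by a cover by open rectangles $A^n_i\times B^n_i$, $i\in\omega$. Let $Z=\mathcal P(\omega\times\omega)$ and $e(x)=\{(n,i):x\in A^n_i\}$. In $Z\times Y$, consider the system
$$U^n_m=\{(a,y):(n,i)\in a\text{ and }y\in B^n_i\text{ for some }i\le m\}.$$
It suffices to find a function that works for $e[X]\times Y$. Let $G$ be the set of $a\in Z$ such that the system covers $\{a\}\times Y$. Then $G$ contains $e[X]$ and is closed under supersets.

**Claim.** *For every uncountable index set $J$ and points $x_\alpha\in X$, $\alpha\in J$, some compact subset of $G$ contains $e(x_\alpha)$ for uncountably many $\alpha$.*

Suppose not. Let $L=(Z\setminus G)\sqcup J$, and define $\pi:L\to Z$ by $\pi(a)=a$ and $\pi(\alpha)=e(x_\alpha)$. Take as a base for $L$ the singletons of $J$ and the sets $\pi^{-1}[O]$ with $O$ clopen. These sets are clopen and separate points, so $L$ is Tychonoff.

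Any cover of $L$ by basic sets has countably many members $\pi^{-1}[O_j]$ covering $Z\setminus G$. They omit only countably many points, since $Z\setminus\bigcup_jO_j$ is a compact subset of $G$. So $L$ is Lindelöf, and hence so is $X\times L$.

However, each point of $X\times L$ has a neighborhood containing at most one of the uncountably many points $(x_\alpha,\alpha)$. For $(x,\alpha)$, take $X\times\{\alpha\}$. For $(x,a)$ with $a\notin G$, pick $(n,i)\in e(x)\setminus a$ and take $A^n_i\times\pi^{-1}[\{b:(n,i)\notin b\}]$. This contradiction proves the Claim.

Let $(s_\alpha)_{\alpha<\omega_1}$ be $\le^*$-increasing and dominating. Suppose no $s_\alpha$ works for $e[X]\times Y$. By fact 2, there are finite sets $F_\alpha\subseteq X$ such that $s_\alpha$ does not work for $e[F_\alpha]\times Y$. Uncountably many indices give sets of the same size. Applying the Claim one coordinate at a time, we find a compact $K\subseteq G$ containing $e[F_\alpha]$ for uncountably many $\alpha$. By facts 3 and 1, $s_\alpha$ works for $K\times Y$ for all sufficiently large $\alpha$, a contradiction. ∎
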